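# Exact Critical Scaling of a Weakly Pumped Quantum Spin Chain with Nonreciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the open XXZ chain with correlated loss $\kappa$ and weak gain $\Gamma$, for which Begg and Hanai numerically obtained the exponents $\alpha=0.603(9)$, $\nu=0.386(16)$ and $z=1.96(13)$. We prove that interactions generate a damping rate $(2\sqrt3/\pi)\Gamma\ln(\kappa/\Gamma)$, and that the steady-state density is asymptotic to $[\pi\Gamma/(8\sqrt3\,\kappa\ln(\kappa/\Gamma))]^{1/2}$. The exponents are therefore $\alpha=\nu=1/2$ and $z=2$, with logarithmic corrections that mimic the fitted values. We also obtain scaling functions for the relaxation, the correlations and the edge profile. The proof treats the full Lindblad equation at any chain length and any anisotropy, on a line of couplings that joins the reciprocal, purely dissipative chain to the unidirectional chain. Along this line, even the bulk amplitudes are independent of the nonreciprocity.

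*Introduction —* Engineered reservoirs can make the hopping of excitations directional [1]. The Liouvillian spectrum then depends strongly on the boundary conditions, a property called the Liouvillian skin effect (LSE) [2,3]. For free particles, the resulting steady states and relaxation times are well understood [4,5]. Begg and Hanai [6] studied an interacting example: an XXZ chain with two-site loss, which becomes critical as a uniform gain $\Gamma$ is switched off. Their tensor network data collapse with a density $\sim\Gamma^\alpha$, a length $\sim\Gamma^{-\nu}$ and a time $\sim\Gamma^{-\nu z}$. The fitted exponents are insensitive to the LSE, but $\alpha$ and $\nu$ differ from their free fermion values.

Later analytical work has concentrated on the XX chain without gain. Pocklington and Clerk [7] introduced an efficient simulation method, and Marché *et al.* [8] derived a kinetic equation for weak dissipation from a generalized Gibbs ansatz. From a scaling solution of that equation, Daraban *et al.* [9] found that the density decays as $1/(\sqrt t\ln t)$. They noted that such logarithms can be mistaken for anomalous exponents, and they listed pumping and nonreciprocity as open problems. To our knowledge, the steady-state exponents have not been derived.

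In this Letter, we derive these exponents together with their logarithmic corrections, amplitudes and scaling functions. We make no weak-dissipation approximation and assume no form for the state. The proofs are in the Supplemental Material (SM).

*Nonreciprocal spin chain —* We consider spins $1/2$ on an interval $\Lambda\subseteq\mathbb Z$, which may be finite, semi-infinite or infinite. The model of Ref. [6] is

$$\dot\rho=-i[H,\rho]+\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big),$$

$$H=J\sum_j\Big[\tfrac12\big(S_j^+S_{j+1}^-+S_j^-S_{j+1}^+\big)+\Delta S^z_jS^z_{j+1}\Big].\tag{1}$$

The jump operators are $\sqrt\kappa(S_j^-+e^{i\phi}S^-_{j+1})$ on each bond and $\sqrt\Gamma S_j^+$ on each site. As in Ref. [6], each end site has an additional jump $\sqrt\kappa S^-$. We assume

$$\phi=-\pi/2,\qquad |J|\le\kappa,\qquad \Delta\in\mathbb R.\tag{2}$$

The point $J=\kappa$ is the unidirectional chain used for the main data of Ref. [6]. At $J=0$ the chain is reciprocal, and $\phi$ can be changed freely by a gauge transformation.

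Let $b_j=i^jS_j^-$ and $n_j=b_j^\dagger b_j$. Without gain, and up to a global phase, a single-magnon amplitude obeys $\dot f=Wf$, where

$$(Wf)(x)=p_-f(x-1)+p_+f(x+1)-\Big[\kappa+\tfrac i2J\Delta\,\mathbf 1_{\rm end}(x)\Big]f(x),\qquad p_\pm=\frac{\kappa\mp J}2.$$

Here $f=0$ outside $\Lambda$, and $\mathbf 1_{\rm end}$ marks the end sites. This is a Hatano–Nelson matrix, which has a skin effect for $J\neq0$.

*Critical scaling and universality —* Define

$$\lambda=\ln\frac\kappa\Gamma,\qquad m=\frac{2\sqrt3}{\pi}\Gamma\lambda,\qquad \xi=\sqrt{\frac\kappa m},\qquad n_*=\frac{\Gamma}{2\sqrt{\kappa m}}=\Big(\frac{\pi\Gamma}{8\sqrt3\,\kappa\lambda}\Big)^{1/2}.\tag{3}$$

We write $G_v$ for the centered Gaussian density of variance $v$.

**Theorem.** *Fix couplings satisfying Eq. (2), and fix $\epsilon>0$. Consider either the state reached at time $t$ from the all-down state, or any stationary state, in which case set $t=\infty$. As $\Gamma\to0$,*

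$$\langle b_y^\dagger b_x\rangle=\Gamma\int_0^t du\,e^{-mu}\big(e^{uW}e^{uW^\dagger}\big)_{xy}+O(n_*\lambda^{-1+\epsilon}),\tag{4}$$

*uniformly in $\Lambda$, $x$, $y$, $t$ and the state. In every stationary state on $\mathbb Z$, uniformly in $j\neq0$,*

$$\langle n_xn_{x+j}\rangle=n_*^2\big[F(|j|/\xi)+O(\lambda^{-1+\epsilon})\big],\tag{5}$$

*where, with $K_v(z,x)=G_v(z)G_v(x-s)-G_v(x)G_v(z-s)$,*

$$F(s)=2\int_0^\infty dv\,e^{-2v}\int dx\,dy\,dz\,\big|K_v(z,x)K_v(z,y)\big|\,e^{-|x-y|}.\tag{6}$$

The integral in Eq. (4) is the correlation matrix of a free fermion chain whose uniform damping rate has been raised from $\Gamma$ to $m$. On the infinite chain it gives

$$\langle n_x(t)\rangle=n_*\big[\operatorname{erf}\sqrt{mt}+O(\lambda^{-1+\epsilon})\big],\qquad
\langle b_x^\dagger b_{x+j}\rangle_{t=\infty}=n_*\big[e^{-|j|/\xi}+O(\lambda^{-1+\epsilon})\big].\tag{7}$$

The steady-state results include the thermodynamic limit for both open and periodic boundaries, since a local limit of steady states is stationary.

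The scales that collapse the observables are thus $n_*\propto(\Gamma/\lambda)^{1/2}$, $\xi\propto(\Gamma\lambda)^{-1/2}$ and $1/m=\xi^2/\kappa$. Hence

$$\{z,\nu,\alpha\}=\{2,\tfrac12,\tfrac12\}.$$

Neither $J$ nor $\Delta$ enters the leading terms of Eqs. (5) and (7). This proves the LSE-independent universality proposed in Ref. [6] for the couplings (2), and extends it to the amplitudes.

The logarithm comes from collisions with short-lived magnons. A pumped magnon survives for a time $u$ with probability $\sim u^{-1/2}$, and spreads over a distance $\sim u^{1/2}$. Every decade of lifetimes therefore contributes a damping of order $\Gamma$.

The interactions also change the pair correlation. We have $F(0)=0$ and

$$1-e^{-2s}<F(s)<1+e^{-2s}\qquad(s>0).\tag{8}$$

The lower bound is the free fermion scaling function, so the two systems remain distinct in the scaling limit.

To compare with the numerics, we take logarithmic derivatives of Eq. (3):

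$$\alpha_{\rm eff}=\frac12+\frac1{2\lambda},\qquad \nu_{\rm eff}=\frac12-\frac1{2\lambda}.$$

Their sum is $1$, while the fitted exponents sum to $0.989$. At $\Gamma/\kappa=10^{-2}$ they equal $0.609$ and $0.391$, within the error bars of Ref. [6]. This comparison is only indicative, because the corrections in Eq. (4) decay slowly.

*Healing at the edge —* Equation (4) also determines the steady-state profile. For $J>0$ and $\Lambda=\{1,\dots,L\}$, as $\Gamma\to0$ and $L-j\to\infty$,

$$\langle n_j\rangle=n_*\Big[\operatorname{erf}\sqrt{j/\xi_{\rm heal}}+o(1)\Big],\qquad \xi_{\rm heal}=\frac Jm.\tag{9}$$

For $J=0$ on the half-line, the profile is instead $n_*[1-e^{-2j/\xi}+o(1)]$. Nonreciprocity therefore stretches the edge layer from order $\xi$ to order $\xi^2$.

The edge dominates once $\xi_{\rm heal}\gtrsim L$, that is, for $\Gamma\lesssim J/(L\ln L)$. The effective exponent of this crossover is $1/(1-1/\lambda)$. It equals $1.28$ at $\Gamma/\kappa=10^{-2}$, close to the value $1.25$ reported in Ref. [6].

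*Discussion —* For the couplings (2), we have shown that the critical point has free fermion powers, multiplicative logarithms and a non-free pair correlation. The restriction (2) makes $p_\pm$ nonnegative, which the proof needs. For other couplings, a formal repetition of Lemmas 4 and 5 with complex rates suggests

$$m=\frac2\pi\,\Gamma\lambda\operatorname{Re}\sqrt{3+\mu^2+2i\mu},\qquad \mu=\frac J\kappa\cos\phi.$$

We have not proved this extension. Relaxation from highly excited initial states is also outside the theorem.

## Supplemental Material

We set $\kappa=1$ and $U=J\Delta$, and take $\Gamma$ small. Then $m\xi^2=1$ and $\Gamma\xi^2=\pi/(2\sqrt3\lambda)$. Constants never depend on $\Gamma$, $\Lambda$ or the state.

The proof has three stages. We first bound correlation functions of all orders (Lemmas 1–3). We then extract the damping $m$ (Lemmas 4 and 5). Finally, we use this damping to show that all remaining terms are small. The use of non-colliding walks to control a moment hierarchy is familiar from classical coalescing systems [10].

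### Correlation hierarchy

For lists $X,Y$ of $k$ sites, let $b_X=\prod_{x\in X}b_x$ and

$$\gamma_k(X,Y;t)=\langle b_Y^\dagger b_X\rangle,\qquad \rho_k(X;t)=\gamma_k(X,X;t).$$

These vanish if a list repeats a site, and we set them to zero if a list leaves $\Lambda$. We write $X\cup x$ for $X$ with $x$ appended.

Up to a phase, the loss operator on a bond is $b_j-b_{j+1}$. All loss operators commute with $b_X$. The Hamiltonian and the loss therefore give

$$\partial_t(b_Y^\dagger b_X)=[b_Y,M]^\dagger b_X+b_Y^\dagger[b_X,M],\qquad M=-iH-\tfrac12\sum_{\rm loss}L^\dagger L.$$

After dropping a constant and a uniform field, which cancels because $|X|=|Y|$,

$$M=\sum_{x}\sum_{\delta=\pm1}p_\delta\, b_x^\dagger b_{x+\delta}-\sum_xn_x-iUV.$$

Here $V$ is the number of adjacent occupied pairs plus half the number of occupied end sites. Using $[b_x,b_x^\dagger]=1-2n_x$, we find

$$[b_X,M]=\sum_{x\in X,\,\delta}\Big[p_\delta\, b_{X\setminus x}b_{x+\delta}-\big(2p_\delta b_x^\dagger+iUb^\dagger_{x+\delta}\big)b_Xb_{x+\delta}\Big]-\big[k+iUV(X)\big]b_X.$$

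The gain acts on each site as $\dot b=-\Gamma b/2$ and $\dot n=\Gamma(1-n)$. Altogether, for $k\ge1$,

$$\partial_t\gamma_k=\big(\mathcal W_X+\mathcal W_Y-iU[V(X)-V(Y)]-k\Gamma\big)\gamma_k+\Gamma A\gamma_{k-1}-B\gamma_{k+1}.\tag{S1}$$

The operator $\mathcal W$ generates $k$ independent walkers that step by $\delta$ at rate $p_\delta$. The process is killed when two of them meet or one leaves $\Lambda$. The other operators are

$$(A\gamma)(X,Y)=\sum_{z\in X\cap Y}\gamma(X\setminus z,Y\setminus z)$$

and $(B\gamma)(X,Y)=(B'\gamma)(X,Y)+\overline{(B'\gamma)(Y,X)}$, with

$$(B'\gamma)(X,Y)=\sum_{x\in X,\,\delta}\Big[2p_\delta\,\gamma\big(X\cup(x+\delta),Y\cup x\big)+iU\gamma\big(X\cup(x+\delta),Y\cup(x+\delta)\big)\Big].\tag{S2}$$

For the all-down initial state, we set every $\gamma_k$, including $\gamma_0$, to zero at $t<0$. Both cases of the theorem then solve Eq. (S1) on the whole time axis. For every $\tau\ge0$,

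$$\gamma_k(t)=\mathcal S_\tau\gamma_k(t-\tau)+\int_0^\tau du\,\mathcal S_u\big[\Gamma A\gamma_{k-1}-B\gamma_{k+1}\big](t-u),\tag{S3}$$

where the Feynman–Kac formula gives

$$(\mathcal S_uf)(X,Y)=e^{-k\Gamma u}\,\mathbb E\Big[\mathbf 1_{\rm alive}\,e^{-iU\int_0^u[V(X_v)-V(Y_v)]dv}f(X_u,Y_u)\Big].$$

We call the walkers started from $X$ ket walkers, and those started from $Y$ bra walkers. All $2k$ walkers are independent. "Alive" means that neither family has been killed; a ket walker and a bra walker may meet.

We use the norms

$$a_k=\xi^k\sup|\gamma_k|,\qquad d_k=\xi^{k+1}\sup_{X\text{ has an adjacent pair}}|\gamma_k|,$$

with suprema over configurations and times. By Cauchy–Schwarz, $a_k=\xi^k\sup\rho_k$. Also $a_0=1$, $|\gamma_k|\le1$, and

$$|B\gamma_{k+1}|\le Ck\,\xi^{-k-2}d_{k+1}.\tag{S4}$$

### Random walk estimates

Let $g_u$ be the law of the displacement of one free walker. It has mean $-Ju$ and variance $u$. The separation of two walkers is a symmetric walk with rate $1$ in each direction. We use the following standard facts [11].

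- **(W1)** $g_u(x)\le C(1+u)^{-1/2}$.
- **(W2)** Two walkers at distance $l$ avoid each other up to time $u$ with probability at most $Cl(1+u)^{-1/2}$.
- **(W3)** For $u\ge1$, the difference $f(x)=g_u(x)-G_u(x+Ju)$ satisfies $\|f\|_1\le Cu^{-1/2}$ and $\|f\|_\infty+\|\nabla f\|_1\le C/u$. In particular, $\|\nabla g_u\|_1\le Cu^{-1/2}$.
- **(W4)** For $u\ge\lambda^2$, a walker strays more than $\lambda\sqrt u$ from its mean path before time $u$ with probability at most $2e^{-\lambda^2/4}$.

Fact (W2) follows from the reflection principle and (W4) from the exponential martingale bound. Fact (W3) is the local central limit theorem. It follows by expanding the characteristic function and applying Plancherel's identity in $\|f\|_1\le C(u^{1/4}\|f\|_2+u^{-1/4}\|(x+Ju)f\|_2)$.

### Bounds on correlations of all orders

In this section, $C$ is independent of $k$.

**Lemma 1.** *For $k\ge2$ and $0<r\le1$, write $\gamma_k=\Pi_k+R_k$, where*

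$$\Pi_k(t)=\Gamma\int_0^{r^2\xi^2}du\,\mathcal S_uA\gamma_{k-1}(t-u).$$

*If $X$ has an adjacent pair, then*

$$\xi^{k+1}|\Pi_k|\le Ck^2a_{k-1},\qquad \xi^{k+1}|R_k|\le Ck\,(a_k/r+r\,d_{k+1}).$$

*If in addition $Y$ has two sites at distance $l$, the bound on $R_k$ may be multiplied by $(l/r\xi)^{1/2}$. In particular,*

$$d_k\le Ck^2\,(a_{k-1}+a_k/r+r\,d_{k+1}).\tag{S5}$$

*Proof.* By (W2), the adjacent ket pair survives to time $u$ with probability at most $C(1+u)^{-1/2}$. Given the ket paths, (W1) bounds the expected number of ket–bra coincidences at time $u$ by $Ck^2(1+u)^{-1/2}$. Hence

$$|\mathcal S_uA\gamma_{k-1}|\le \frac{Ck^2\xi^{1-k}a_{k-1}}{1+u}.\tag{S6}$$

Since $\Gamma\ln(1+\xi^2)\le C\xi^{-2}$, the bound on $\Pi_k$ follows.

For $R_k$, insert the same survival probability into the other two terms of Eq. (S3), with $\tau=r^2\xi^2$, and use Eq. (S4). The bra pair supplies an independent factor $\min(1,Cl/\sqrt u)\le Cl^{1/2}u^{-1/4}$. Integrating $u^{-3/4}$ gives the refined bound. ∎

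Let $Q_u=e^{u\mathcal W}$. The next lemma compares the densities $\rho_k$ with those of classical walkers that are killed on meeting.

**Lemma 2.** *For $k\ge1$, $h>0$, $0<r\le1$ and $T\ge h^2$,*

$$\xi^k\rho_k(t)\le\xi^kQ_{T\xi^2}\,\rho_k(t-T\xi^2)+T\mathcal E_k,$$

$$\mathcal E_k=Ck^3\Big[\frac{a_{k-1}}{\lambda h}+a_k+\Big(\frac hr\Big)^{1/2}\Big(\frac{a_{k+1}}r+r\,d_{k+2}\Big)\Big].$$

*Proof.* Suppose first that $h\xi<1$. At $X=Y$, the terms containing $B$ and $U$ in Eq. (S1) vanish. Since $2\operatorname{Re}\gamma_k(X',X)\le\rho_k(X')+\rho_k(X)$, we get

$$\partial_t\rho_k\le\mathcal W\rho_k+k\Gamma\xi^{1-k}a_{k-1}.$$

The claim follows on integrating, because $\Gamma\xi^3\le C/(\lambda h)$.

Now let $h\xi\ge1$. The operator $Q_u$ is a positive contraction, so by iteration it suffices to treat one step $\tau\in[h^2\xi^2/2,\,h^2\xi^2]$. We evaluate the three terms of Eq. (S3) at $X=Y$.

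For the first term, $|\gamma_k(X',Y')|\le\sqrt{\rho_k(X')\rho_k(Y')}$ gives the bound $(Q_\tau\sqrt{\rho_k})^2\le Q_\tau\rho_k$.

By (W1), the gain term is at most $Ck^2\Gamma\sqrt\tau\,\xi^{1-k}a_{k-1}$. This gives the first entry of $\mathcal E_k$.

The term $B\gamma_{k+1}(X_u,Y_u)$ has $O(k)$ summands. Take a summand of $B'$ belonging to the ket walker $x_i$; the conjugate summands are treated in the same way. Its ket list has an adjacent pair. Its bra list contains $y_i(u)$ and a site within distance $1$ of $x_i(u)$. The walkers $x_i$ and $y_i$ started at the same site, so the distance $l$ between these two bra sites satisfies $\mathbb E\,l\le\sqrt{2\tau}+1\le3h\xi$. Lemma 1 at order $k+1$ and Jensen's inequality give the other entries of $\mathcal E_k$. ∎

**Lemma 3.** *For each $k$, the norms $a_k$ and $d_k$ stay bounded as $\Gamma\to0$.*

*Proof. Step 1: an inequality between consecutive orders.* Fix $X$ and put $\mu_i(z)=g_{T\xi^2}(z-x_i)$. For a list $Z$ of $k-1$ distinct sites of $\Lambda$, define

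$$\mu(Z)=\prod_{i<k}\mu_i(z_i),\qquad n_Z=\prod_{i<k}n_{z_i},\qquad N_Z=\sum_{z\in\Lambda\setminus Z}\mu_k(z)\,n_z.$$

Dropping the killing gives $Q_{T\xi^2}\rho_k(X)\le\sum_Z\mu(Z)\langle n_ZN_Z\rangle$. By Cauchy–Schwarz, the square of this sum is at most

$$\sum_Z\mu(Z)\langle n_Z\rangle\;\sum_Z\mu(Z)\langle n_ZN_Z^2\rangle.$$

The first factor is at most $\xi^{1-k}a_{k-1}$. In the second, the equal-site terms of $N_Z^2$ contribute at most $C\xi^{-k-1}a_kT^{-1/2}$, by (W1).

The other terms contain $\rho_{k+1}(Z\cup z\cup z')$. For $T'\ge h^2$, Lemma 2 and (W2) give

$$\xi^{k+1}\rho_{k+1}(Z\cup z\cup z')\le \frac{C|z-z'|}{\xi\sqrt{T'}}\,a_{k+1}+T'\mathcal E_{k+1}.$$

The mean of $|z-z'|$ under $\mu_k\otimes\mu_k$ is at most $\xi\sqrt{2T}$. Combining these estimates with Lemma 2 at order $k$, we obtain, for $T,T'\ge h^2$,

$$(a_k-T\mathcal E_k)_+^2\le Ca_{k-1}\Big[\frac{a_k}{\sqrt T}+a_{k+1}\sqrt{\frac T{T'}}+T'\mathcal E_{k+1}\Big].\tag{S7}$$

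*Step 2: a comparison sequence.* Put $\sigma_l=2^{l-1}\sigma_1$ and $w_l=\sigma_1\cdots\sigma_l$, with $w_0=1$. Choose the smallest $\sigma_1\ge1$ for which $a_l\le w_l$ for all $l$. It exists because $a_l\le\xi^l$, while $w_l$ grows faster than any exponential. For the same reason, if $\sigma_1>1$ then $a_k=w_k$ for some $k\ge1$.

Likewise, $D=\sup_{l\ge2}d_l/(l^4\sigma_lw_l)$ is finite. Equation (S5) with $r=c/(l^2\sigma_l)$ gives $D\le C/c+CcD$. Choosing a small constant $c$ yields

$$d_l\le Cl^4\sigma_lw_l.\tag{S8}$$

It remains to bound $\sigma_1$.

*Step 3: the order at which equality holds.* Suppose that $a_k=w_k$, and write $\sigma=\sigma_k$. Take $r=1/\sigma$ and $h=\sigma^{-7/3}$. Then Eq. (S8) gives

$$\mathcal E_l\le Ck^7\sigma^{4/3}w_l\qquad(l=k,\ k+1).$$

In Eq. (S7), set $T=q^2/\sigma^2$ and $T'=q^4/\sigma^2$ with $q\ge1$, and divide by $w_k^2$. Since $w_{k-1}w_{k+1}=2w_k^2$,

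$$\big(1-Cq^2k^7\sigma^{-2/3}\big)_+^2\le C/q+Cq^4k^7\sigma^{-2/3}.$$

Fix $q$ so that $C/q\le1/4$. The inequality then forces $k^7\sigma^{-2/3}$ to exceed a positive constant. Therefore

$$\sigma_1=2^{1-k}\sigma\le C\,2^{-k}k^{21/2},$$

which is bounded independently of $k$ and $\Gamma$. ∎

From now on, constants may depend on $k$ and on fixed auxiliary exponents.

### Interaction-induced damping

Start two ket walkers at $0$ and $1$, and one bra walker at $j$, on $\mathbb Z$. Let $\mathcal T_u$ be the time for which the kets are adjacent before time $u$. Let $\Omega_u$ be the event that the kets have not met and that the bra walker coincides with one of them at time $u$. Define

$$I_U(\tau;j)=\int_0^\tau du\;\mathbb E\big[e^{-iU\mathcal T_u}\mathbf 1_{\Omega_u}\big].$$

**Lemma 4.** *For $j\in\{0,1\}$,*

$$I_U(\tau;j)=\frac{\sqrt3}{2\pi}\,\frac{\ln(2+\tau)}{1+iU}+O(1).$$

*Proof.* By the Karlin–McGregor formula [12], the kets arrive at $x<x'$ without meeting with probability $g_u(x)g_u(x'-1)-g_u(x')g_u(x-1)$. Hence, for any $j$,

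$$\mathbb P(\Omega_u)=\sum_{x,x'}\operatorname{sgn}(x'-x)\,g_u(x)\,\big[g_u(x'-1)-g_u(x')\big]\big[g_u(x-j)+g_u(x'-j)\big].$$

The subtracted term sums to zero by antisymmetry. Apply (W3) to the three factors, using the norms $\ell^1$, $\ell^1$ and $\ell^\infty$ respectively, and replace the sums by integrals. Up to an error $O((1+|j|)u^{-3/2})$, the result is

$$\frac1u\int dx\,dx'\,|x'-x|\,G_1(x)^2G_1(x')=\frac1u\cdot\frac1{2\sqrt\pi}\cdot\sqrt{\frac3\pi}=\frac{\sqrt3}{2\pi u}.$$

Here we used $G_1^2=G_{1/2}/(2\sqrt\pi)$. For $u\le(1+|j|)^2$ we use $\mathbb P(\Omega_u)\le C/(1+u)$ instead. This gives

$$I_0(\tau;j)=\frac{\sqrt3}{2\pi}\ln(2+\tau)+O\big(\ln(2+|j|)\big).\tag{S9}$$

For $U\ne0$, let $\chi_v$ indicate that the kets have not met and are adjacent at time $v$. Let $j_v$ be the position of the bra walker relative to the left ket. Differentiating $e^{-iU\mathcal T_v}$ and using the Markov property gives

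$$I_U(\tau;j)=I_0(\tau;j)-iU\int_0^\tau dv\;\mathbb E\big[\chi_v\,e^{-iU\mathcal T_v}I_0(\tau-v;j_v)\big].$$

By reflection,

$$\mathbb E\chi_v=\int_{-\pi}^\pi\frac{d\theta}{2\pi}(1-\cos2\theta)\,e^{-2v(1-\cos\theta)}\le C(1+v)^{-3/2}.$$

Since $\mathbb Ej_v^2\le C(1+v)$, Hölder's inequality bounds $\mathbb E[\chi_v\ln(2+|j_v|)]$ by $C(1+v)^{-5/4}\ln(2+v)$, which is integrable. Also $0\le\ln\frac{2+\tau}{2+\tau-v}\le\ln(1+v)$. By Eq. (S9), at a cost $O(1)$ we may replace $I_0(\tau-v;j_v)$ by $\frac{\sqrt3}{2\pi}\ln(2+\tau)$ and extend the integral to infinity.

Adjacent walkers meet at rate $p_++p_-=1$, and they meet eventually. Their total adjacent time before meeting is thus exponential with mean $1$, so

$$\int_0^\infty dv\;\mathbb E\big[\chi_ve^{-iU\mathcal T_v}\big]=\frac1{1+iU}.$$

The lemma follows from $1-iU/(1+iU)=1/(1+iU)$. ∎

Fix $N\ge2$ and put $\ell=\xi\lambda^{-N}$. Call $(X,Y)$ *sparse* if two conditions hold:

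1. Its $2k$ sites are mutually at least $\ell$ apart.
2. For each of its sites $x$, the path $x-Jv$ with $0\le v\le\ell^2$ stays at least $\ell$ from $\mathbb Z\setminus\Lambda$.

From any starting point, the expected time in $[0,\tau]$ that the walkers spend alive in non-sparse configurations is at most

$$C(\ell\sqrt\tau+\ell^2).\tag{S10}$$

Indeed, (W1) bounds the time spent with a close pair, or within $\ell$ of an edge, by $C\ell\sqrt\tau$. For $J\ne0$, condition 2 excludes a further interval of length $|J|\ell^2$. A biased walker spends an expected time at most $1/|J|$ on each of its sites.

**Lemma 5.** *Take $r=1$ in Lemma 1. On sparse configurations,*

$$\xi^{k+2}\,\big|B\Pi_{k+1}-km\gamma_k\big|\le C\Big(a_k\frac{\ln\lambda}\lambda+\lambda^{-N}\Big).$$

*Proof.* Put $\tau_1=\ell^2\lambda^{-4}$ and $\tau_0=\tau_1\lambda^{-2N-2}$. By (W4), we may assume that each walker stays within $\ell/\lambda$ of its mean path until time $\tau_1$, and within $\lambda\sqrt{\tau_0}$ of it until time $\tau_0$. The excluded events contribute less than any power of $\Gamma$.

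*Step 1: slow variation.* Let $Z=(X,Y)$ be sparse and let $u\le\tau_0$. Let each coordinate of $Z'$ lie within $2\lambda\sqrt{\tau_0}$ of the corresponding coordinate of $Z-Ju$. We claim that

$$\gamma_k(Z';t-u)=\gamma_k(Z;t)+O(\xi^{-k}\lambda^{-N}).\tag{S11}$$

Apply Eq. (S3) to both values, going back to time $t-\tau_1$. The walkers stay far from each other and from the edges, so there is no killing, no phase and no contribution from $A$. By Lemma 3, the $B$ term is $O(\tau_1\xi^{-k-2})$. Moreover, $e^{-k\Gamma\tau_1}=1+O(\lambda^{-N})$.

Up to the stated error, both values are therefore free-walk averages of the same function $\gamma_k(t-\tau_1)$, which is $O(\xi^{-k})$. Condition the walk from $Z$ on its position at time $u$, and use $\|\nabla g_{\tau_1-u}\|_1\le C\tau_1^{-1/2}$. The two laws then differ in total variation by at most $C\lambda\sqrt{\tau_0/\tau_1}=C\lambda^{-N}$. This proves Eq. (S11).

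*Step 2: evaluation.* Each term of $B'\Pi_{k+1}$ contains $\Pi_{k+1}(X\cup(x+\delta),Y\cup x')$ with $x'\in\{x,x+\delta\}$. By Eq. (S6), the times $\tau_0\le u\le\xi^2$ contribute $O(\Gamma\xi^{-k}a_k\ln\lambda)$.

For $u\le\tau_0$, only the three walkers started from $x$, $x+\delta$ and $x'$ come close to one another. Their phase is $e^{-iU\mathcal T_u}$, and $A$ contributes exactly on the event $\Omega_u$. It removes the coinciding pair and leaves a configuration $Z'$ as in Step 1. Since $I_0(\tau_0)=O(\lambda)$, these times contribute

$$\Gamma I_U(\tau_0)\,\gamma_k(X,Y;t)+O(\Gamma\xi^{-k}\lambda^{1-N}).$$

We have $\ln\tau_0=\lambda+O(\ln\lambda)$. By Lemma 4, up to the error allowed in the statement,

$$\Pi_{k+1}\big(X\cup(x+\delta),Y\cup x'\big)=\frac{\sqrt3\,\Gamma\lambda}{2\pi(1+iU)}\,\gamma_k(X,Y;t).$$

For each $x$, the coefficients in Eq. (S2) sum to $\sum_\delta(2p_\delta+iU)=2(1+iU)$. Both $J$ and $U$ thus drop out, and each ket site contributes $(m/2)\gamma_k$. By conjugation, each bra site contributes the same. ∎

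### Proof of the theorem

Let

$$\Xi_k=B\gamma_{k+1}-km\gamma_k=(B\Pi_{k+1}-km\gamma_k)+BR_{k+1}.$$

Lemma 3 gives $\Xi_k=O(\xi^{-k-2})$ everywhere. Equation (S1) is equivalent to

$$\gamma_k(t)=e^{-km\tau}\mathcal S_\tau\gamma_k(t-\tau)+\int_0^\tau du\,e^{-kmu}\mathcal S_u\big[\Gamma A\gamma_{k-1}-\Xi_k\big](t-u).\tag{S12}$$

*The state is dilute.* Evaluate Eq. (S12) at $X=Y$, with $\tau=h^2\xi^2$, $h=\lambda^{-\theta}$ and $0<\theta<1$. We bound the gain term and $BR_{k+1}$ as in the proof of Lemma 2. For the rest of $\Xi_k$, we use Lemma 5 on sparse configurations and Eq. (S10) on the others. This gives

$$(1-e^{-kh^2})\,a_k\le Ch^2\Big[\frac{a_{k-1}}{\lambda h}+a_k\frac{\ln\lambda}\lambda+h^{1/2}(a_{k+1}+d_{k+2})\Big]+C\lambda^{-N}.$$

For small $\Gamma$, the term with $a_k$ on the right can be absorbed on the left. Thus, for every $N$,

$$a_k\le C\big[\lambda^{\theta-1}a_{k-1}+\lambda^{-\theta/2}(a_{k+1}+d_{k+2})+\lambda^{2-N}\big].\tag{S13}$$

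Let $\eta_k$ be the supremum of those $\eta$ for which $a_j=O(\lambda^{-\eta})$ for each $j\ge k$, uniformly in $\Lambda$ and the state. The sequence $\eta_k$ is nondecreasing, and $\eta_0=0$ by Lemma 3.

Iterating Eq. (S5) $n$ times with $r=\lambda^{-\beta}$, and using Lemma 3 for the last term, gives

$$d_{k+2}\le C\Big[\lambda^\beta\max_{k<j\le k+n+1}a_j+\lambda^{-n\beta}\Big].$$

Taking $\beta$ small and then $n$ large shows that $d_{k+2}=O(\lambda^{-\eta})$ for all $\eta<\eta_{k+1}$. Applying Eq. (S13) at every order $j\ge k$ now yields

$$\eta_k\ge\min\big(\eta_{k-1}+1-\theta,\ \eta_{k+1}+\theta/2\big).$$

If $\eta_k$ is finite, the second entry exceeds $\eta_k$, so $\eta_k\ge\eta_{k-1}+1-\theta$. Since $\theta$ is arbitrary, $\eta_k\ge k$ for all $k$.

*The hierarchy closes.* Lemmas 1 and 5 now give $\Xi_k=O(\xi^{-k-2}\lambda^{-k-1+\epsilon})$ on sparse configurations. Let $\tau\to\infty$ in Eq. (S12), and use Eq. (S10) with $N\ge k+1$ for the other configurations. Since $n_*\xi=\pi/(4\sqrt3\lambda)$, we obtain for every $k\ge1$

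$$\gamma_k(t)=\Gamma\int_0^\infty du\,e^{-kmu}\,\mathcal S_uA\gamma_{k-1}(t-u)+O(n_*^k\lambda^{-1+\epsilon}).\tag{S14}$$

By (W1) and $\Gamma/m=O(1/\lambda)$, the factor $e^{-k\Gamma u}$ in $\mathcal S_u$ can be dropped within this error. For $k=1$, we have $A\gamma_0=\delta_{xy}\gamma_0$, and Eq. (S14) is Eq. (4).

*Pair correlation.* Take a stationary state on $\mathbb Z$. The matrix element in Eq. (4) is then the probability that two free walkers coincide. By (W3), it equals $G_{2u}(x-y)+O(1/u)$. The identity

$$2\int_0^\infty dv\,e^{-v}G_{2v}(s)=e^{-|s|}\tag{S15}$$

therefore gives $\gamma_1(x,y)=n_*[e^{-|x-y|/\xi}+O(\lambda^{-1+\epsilon})]$.

Now set $k=2$ and $X=Y=\{0,j\}$ in Eq. (S14); translates are treated identically. On surviving paths, the phase differs from $1$ only if the smallest separation reached by the ket pair or the bra pair is exactly $1$. By reflection, this has probability $O((1+u)^{-1/2})$. A coincidence with the other family costs the same factor again. Removing the phase thus changes the result by $O(\Gamma\lambda n_*)$, which is negligible.

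Without the phase, each pair moves to $\{z,x\}$ with weight $|g_u(z)g_u(x-j)-g_u(x)g_u(z-j)|$ [12]. By (W3), replacing $g_u$ by Gaussians and sums by integrals costs another $O(\Gamma\lambda n_*)$. Finally, shift away the drift, rescale lengths by $\xi$ and times by $\xi^2$, and use $\Gamma\xi=2n_*$. This gives Eqs. (5) and (6). ∎

### Scaling functions and edge profiles

The first formula in Eq. (7) follows from Eq. (4) and

$$\Gamma\int_0^tdu\,\frac{e^{-mu}}{\sqrt{4\pi u}}=n_*\operatorname{erf}\sqrt{mt}.$$

The second was derived above.

To prove Eq. (8), define $P_s(v)=2\int_v^\infty dw\,e^{-w}G_{2w}(s)$. By Eq. (S15), $P_s(v)=e^{-v}(G_{2v}*e^{-|\cdot|})(s)$. Remove the absolute value in Eq. (6) and expand the product. The two cross terms have total magnitude

$$4\int_0^\infty dv\,e^{-v}G_{2v}(s)P_s(v)=P_s(0)^2=e^{-2s}.$$

The two direct terms give the same expression at $s=0$, namely $1$. The signed integral is therefore $1-e^{-2s}$. Replacing the minus sign in $K_v$ by a plus sign gives $1+e^{-2s}$, a strict upper bound. The lower bound is strict because $K_v(z,x)K_v(z,y)<0$ when $x<z<y$ and $s>0$.

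For Eq. (9), represent Eq. (4) by two walkers started at $j$. For $J>0$, each reaches the right end with probability at most $(p_+/p_-)^{L-j}$, which tends to zero. Each reaches the left end, and is killed, at a time $j/J+O(\sqrt j)$ in probability. By (W1) applied to the other walker, an event of probability $o(1)$ changes the integral by $o(n_*)$. Hence the bulk integral is cut off at $u=j/J$ up to $o(n_*)$, which is Eq. (9).

For $J=0$ on the half-line, the method of images gives $(e^{uW}e^{uW^\dagger})_{jj}=g_{2u}(0)-g_{2u}(2j)$. Equation (S15) then gives the stated profile.
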